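\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}

\newcommand{\C}[1]{\mathcal{#1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}

\title{Snevily's conjecture through inertia}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Strengthening a conjecture of Snevily, Gao, Liu and Xu conjectured that a Sperner family $\F\subseteq 2^{[n]}$ with $s$ pairwise intersection sizes has at most $\binom ns$ members when $n\ge 2s-1$. We prove this for $s=2$, with no further hypothesis. For general $s$ we prove it when $n\ge 100sr^2$, where $r$ is the largest size of a set-wise difference in $\F$, and we determine the extremal families in this range. The best previous threshold for Snevily's conjecture grew exponentially with the smallest intersection size.
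\end{abstract}

\section{Introduction}

\subsection{Restricted intersections}
Throughout, $L=\{\ell_1<\cdots<\ell_s\}$ is a set of $s$ non-negative integers. A family $\F\subseteq 2^{[n]}$ is \emph{$L$-intersecting} if any two of its members meet in a number of points belonging to $L$, and it is \emph{Sperner} if no member contains another. The basic result on such families concerns the uniform case.

\begin{theorem}[Ray-Chaudhuri--Wilson~\cite{RW}]\label{thm:RW}
If $k>\ell_s$ and $\F\subseteq\binom{[n]}{k}$ is $L$-intersecting, then $|\F|\le\binom ns$.
\end{theorem}

Without uniformity the sharp bound is $\sum_{i=0}^s\binom ni$, by Frankl and Wilson~\cite{FW}. Alon, Babai and Suzuki~\cite{ABS} interpolated between the two bounds according to the number of set sizes. In 1995, Snevily suggested that the number of set sizes plays no role once all of them exceed $\ell_s$.

\begin{conj}[Snevily~\cite{Sn95}]\label{conj:Sn}
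If $\F\subseteq 2^{[n]}$ is $L$-intersecting and $|A|>\ell_s$ for all $A\in\F$, then $|\F|\le\binom ns$.
\end{conj}

Such a family is Sperner, and for $n<2s-1$ the bound follows from the LYM inequality. The following statement is therefore stronger.

\begin{conj}[Gao--Liu--Xu~\cite{GLX}]\label{conj:GLX}
If $n\ge 2s-1$ and $\F\subseteq 2^{[n]}$ is an $L$-intersecting Sperner family, then $|\F|\le\binom ns$.
\end{conj}

Snevily~\cite{Sn95} settled Conjecture~\ref{conj:Sn} for $L=\{0,1,\ldots,s-1\}$. The general upper bound is
\begin{equation}\label{eq:known}
|\F|\le\sum_{i=0}^s\binom{n-1}{i}=\binom ns+\binom n{s-2}+\binom n{s-4}+\cdots,
\end{equation}
see~\cite{Sn94,Sn03}, and~\cite{GLX} for Sperner families. It proves both conjectures for $s=1$. Gao, Liu and Xu~\cite{GLX} proved Conjecture~\ref{conj:GLX} when $0\in L$ and $n\ge 3s^2$, and when $n$ is large in terms of $s$ and the largest set size $k$. For families with no set size in $L$, Liu, Yu, Feng and Wu~\cite{LYFW} obtained the explicit threshold
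\begin{equation}\label{eq:LYFW}
n\ge s\binom{k^2}{\ell_1+1}+\ell_1 .
\end{equation}
Two parallel conjectures of Frankl, on Sperner families with restricted differences and with bounded VC-dimension, have seen recent progress in~\cite{GXZ} and~\cite{GWXZ}.

To our knowledge, both conjectures above were open for $s=2$, even for large $n$. Our first result settles this case, and with it a class of sets $L$ for every $s$.

\begin{theorem}\label{thm:two}
Let $n\ge3$ and $|L|=2$. Every $L$-intersecting Sperner family $\F\subseteq2^{[n]}$ has $|\F|\le\binom n2$. More generally, Conjectures~\ref{conj:Sn} and~\ref{conj:GLX} hold in their whole range whenever $\{0,1,\ldots,s-3\}\subseteq L$.
\end{theorem}

For $s=2$ the bound is attained by $\binom{[n]}2$, by $\binom{[n]}{n-2}$, and by the $253$ blocks of the Witt design on $23$ points, for which $L=\{1,3\}$.

Our second result holds for every $L$. It restricts only the set-wise differences, so the sets themselves may be large.

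\begin{theorem}\label{thm:diff}
Let $s\ge2$, $r\ge1$ and $n\ge 100sr^2$. Let $\F\subseteq2^{[n]}$ be an $L$-intersecting Sperner family with $|A\setminus B|\le r$ for all $A,B\in\F$. Then $|\F|\le\binom ns$, and equality is possible only for $\F=\binom{[n]}s$ and $\F=\binom{[n]}{n-s}$.
\end{theorem}

If all members have size at most $k$, we may take $r=k-\ell_1$.

\begin{cor}\label{cor:rank}
Conjectures~\ref{conj:Sn} and~\ref{conj:GLX} hold for families of sets of size at most $k$ whenever $n\ge100s(k-\ell_1)^2$.
\end{cor}

This threshold is quadratic in $k$ for every $L$, whereas~\eqref{eq:LYFW} has degree $2\ell_1+2$ in $k$. It is smaller than~\eqref{eq:LYFW} for all $1\le \ell_1<k$ once $k\ge14$. When $\ell_1=0$, a more careful form of the double counting in~\cite{GLX} lowers their threshold $3s^2$ to $(1+o(1))s^{3/2}$.

\begin{theorem}\label{thm:zero}
Let $0\in L$ and $n>s(2+\sqrt{s+4})$. Every $L$-intersecting Sperner family $\F\subseteq2^{[n]}$ has $|\F|\le\binom ns$, and equality is possible only for $\F=\binom{[n]}s$.
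\end{theorem}

We do not prove the conjectures in full. For $s\ge3$ and $\ell_1>0$ they remain open even when $L$ is fixed and $n$ is large, since Theorem~\ref{thm:diff} does not reach set-wise differences larger than $\sqrt{n/(100s)}$.

\subsection{Our method}
The usual polynomials attached to the members of $\F$ are orthogonal for an indefinite form on the polynomials of degree at most $s$, and they span a positive definite subspace. If $\F$ is too large, little room is left outside this subspace. Both main proofs exploit this.

For $s=2$, the remaining room is a negative definite space of dimension exactly $n$. We use it to make the affine functions into a commutative associative algebra. One character of this algebra determines the set sizes, and their integrality leads to a Diophantine equation with no solution. The construction of the algebra is modelled on the flat bilinear forms of Cartan and Moore in submanifold geometry~\cite{Moore}. Extracting identities from the equality case of a rank bound goes back at least to Ryser's work~\cite{Ryser} on a single intersection size.

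For general $s$, we show that a point contained in many members and missed by many members would create too much room. The main tool is a contraction estimate for a partial trace on the Johnson scheme. Once every point is almost always present or almost always absent, a kernel argument in the spirit of Deza, Erd\H{o}s and Frankl~\cite{DEF} finishes the proof. No sunflower lemma is needed, which is why the threshold is polynomial.

\medskip
\noindent\textbf{Organization.} Section~\ref{sec:pre} contains the tools and the proof of Theorem~\ref{thm:zero}. Theorem~\ref{thm:two} is proved in Section~\ref{sec:two}, and Theorem~\ref{thm:diff} in Section~\ref{sec:diff}.

\medskip
\noindent\textbf{Notations.} We write $\binom n{\le d}=\sum_{j=0}^d\binom nj$. Let $P_d$ be the space of real multilinear polynomials of degree at most $d$ in $x_1,\ldots,x_n$, viewed as functions on $\{0,1\}^n$; products are reduced using $x_i^2=x_i$. We put $x_I=\prod_{i\in I}x_i$ and $x[A]=\sum_{i\in A}x_i$. For a polynomial $f$, the coefficient of $x_I$ is $f_I$, and $f(A)$ is the value at the characteristic vector of $A$.

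\section{Preliminaries}\label{sec:pre}

\subsection{Some useful tools}
\begin{theorem}[LYM inequality, see~\cite{Lubell}]\label{thm:LYM}
A Sperner family $\F\subseteq2^{[n]}$ satisfies $\sum_{A\in\F}\binom n{|A|}^{-1}\le1$.
\end{theorem}

The next lemma is the argument for~\eqref{eq:known} given in~\cite{GLX}. We include the proof because we need the precise form. Note that it also holds for $s=0$.

\begin{lemma}\label{lem:span}
Let $\F\subseteq2^{[n]}$ be an $L$-intersecting Sperner family and $i\in[n]$. Every function on $\F$ is the restriction of a polynomial in $P_s$ not involving $x_i$. In particular, $|\F|\le\binom{n-1}{\le s}$.
\end{lemma}
\begin{proof}
For $A\in\F$, the polynomial
\begin{equation}\label{eq:q}
q^A=\prod_{\ell\in L,\ \ell<|A|}(x[A]-\ell)
\end{equation}
is nonzero at $A$. It vanishes at every other $B\in\F$, as $|A\cap B|<|A|$. Substituting $x_i=1$ in $q^A$ changes its value at $B$ only if $i\in A\setminus B$. So the matrix of values of the substituted polynomials on $\F$ is triangular with nonzero diagonal, once the members containing $i$ are listed first.
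\end{proof}

The following observation is also taken from~\cite{Sn95,GLX}.

\begin{lemma}\label{lem:trunc}
Let $\C D\subseteq2^{[n]}$ be a Sperner family whose pairwise intersections have size less than $s$. Replacing each member of size greater than $s$ by any of its $s$-subsets gives a Sperner family of the same size. If $n\ge2s$, then $|\C D|\le\binom ns$, with equality only for $\C D=\binom{[n]}s$.
\end{lemma}
\begin{proof}
An $s$-set lies in at most one member, and a member of size less than $s$ lies in no other member. This gives the first assertion, and the bound follows from Theorem~\ref{thm:LYM}. In the case of equality every $s$-set occurs in the new family, so no member of $\C D$ contains two $s$-sets.
\end{proof}

The eigenvalues of the Johnson graph~\cite[Theorem~9.1.2]{BCN} give the following.

\begin{prop}\label{prop:Johnson}
Let $v\ge2t$. The squared singular values of the inclusion matrix between the $(t-1)$-subsets and the $t$-subsets of a $v$-set are $(t-j)(v-t+1-j)$ for $0\le j\le t-1$. The largest one is simple, and its singular vectors are constant.
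\end{prop}

For $n>2s$ we put $\delta=s/(n-s)$, so that
\begin{equation}\label{eq:ratio}
\binom{n}{j-1}\le\delta\binom nj\quad\text{and}\quad\binom{n-1}{j-1}\le\delta\binom{n-1}j\qquad(1\le j\le s).
\end{equation}
Finally, write
\[
p(t)=\prod_{\ell\in L}(t-\ell)=\sum_{j=0}^sc_j\binom tj,\qquad\text{where}\quad c_s=s!,\quad c_{s-1}=(s-1)!\Big(\binom s2-\sum_{\ell\in L}\ell\Big)\le0 .
\]
For a member $A$ of an $L$-intersecting family with $|A|>\ell_s$, put $w_A=1/p(|A|)>0$ and
\begin{equation}\label{eq:f}
f^A=w_A\,p(x[A])=w_A\sum_{I\subseteq A,\ |I|\le s}c_{|I|}x_I .
\end{equation}
Then $f^A(A)=1$, and $f^A$ vanishes at all other members.

\subsection{Warm up: when \texorpdfstring{$0\in L$}{0 is in L}}
Suppose that $0\in L$ and $\F$ is $L$-intersecting and Sperner. The \emph{link} $\{A\setminus\{i\}:i\in A\in\F\}$ is a Sperner family on $n-1$ points. It is $L^-$-intersecting for the $(s-1)$-element set $L^-=\{\ell-1:\ell\in L\setminus\{0\}\}$.

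\begin{lemma}\label{lem:gap}
Let $0\in L\ne\{0,\ldots,s-1\}$ and $n>2s$. Every $L$-intersecting Sperner family $\F\subseteq2^{[n]}$ satisfies
\[
(s+1)|\F|\le\Big(\frac s{1-\delta^2}+\frac{2\delta}{1-\delta}\Big)\binom ns .
\]
\end{lemma}
\begin{proof}
Let $m_j$ be the number of members of size at most $j$. Then $(s+1)|\F|\le\sum_{A\in\F}|A|+\sum_{j=0}^sm_j$. Applying Lemma~\ref{lem:span} to the links and using~\eqref{eq:ratio}, we get
\[
\sum_{A\in\F}|A|\le n\binom{n-2}{\le s-1}=n\Big(\binom{n-1}{s-1}+\binom{n-1}{s-3}+\cdots\Big)\le\frac s{1-\delta^2}\binom ns .
\]
For $j<s$, Theorem~\ref{thm:LYM} gives $m_j\le\binom nj$. The members of size at most $s$ have their intersection sizes in $L\cap\{0,\ldots,s-1\}$, which has at most $s-1$ elements, so $m_s\le\binom n{\le s-1}$. Hence $\sum_{j=0}^s m_j\le2\binom n{\le s-1}\le\frac{2\delta}{1-\delta}\binom ns$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
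If $L=\{0,\ldots,s-1\}$, apply Lemma~\ref{lem:trunc}. Otherwise Lemma~\ref{lem:gap} gives $|\F|<\binom ns$ as soon as $(s+3)\delta^2+2\delta<1$. This is equivalent to $1/\delta>1+\sqrt{s+4}$, which is our assumption.
\end{proof}

\section{Two intersection sizes}\label{sec:two}
The core of Theorem~\ref{thm:two} is the case of two positive values.

\begin{prop}\label{prop:two}
Let $n\ge3$ and $1\le a<b$. Every $\{a,b\}$-intersecting Sperner family $\F\subseteq2^{[n]}$ has at most $\binom n2$ members.
\end{prop}

\subsection{Proof of Proposition~\ref{prop:two}}
Suppose not. By Lemma~\ref{lem:span}, $|\F|=\binom{n-1}{\le2}=\binom n2+1$, and no nonzero polynomial in $P_2$ that omits some variable vanishes on $\F$.

\begin{claim}
Every member of $\F$ has size greater than $b$.
\end{claim}
\begin{poc}
If $|A|\le b$, then all other members meet $A$ in exactly $a$ points. As $\F$ is Sperner, we can choose $j\in A$ and $i\notin A$. The polynomial $(1-x_j)(x[A]-a)$ vanishes on $\F$, omits $x_i$, and takes the value $-a\neq0$ at the origin. This is a contradiction.
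\end{poc}

Put $\gamma=(a+b-1)/2>0$. Then $p(t)=t^2-(2\gamma+1)t+ab$ and $(c_0,c_1,c_2)=(ab,-2\gamma,2)$. On $P_2$ define
\[
D(f,f')=\sum_{|I|\le2}\frac{f_If'_I}{c_{|I|}} .
\]
This form has signature $(\binom n2+1,n)$, and $D(f^A,f)=w_Af(A)$ by~\eqref{eq:f}. So $D$ is positive definite on $U=\spn\{f^A:A\in\F\}$, a space of dimension $\binom n2+1$. Its orthogonal complement $Z$ has dimension $n$, and $(u,u'):=-D(u,u')$ is positive definite on $Z$. Let $z:P_2\to Z$ be the projection along $U$. The component of $f$ in $U$ is $\sum_Af(A)f^A$, whence
\begin{equation}\label{eq:Z}
(z(f),z(f'))=\sum_{A\in\F}w_Af(A)f'(A)-D(f,f') .
\end{equation}

On $P_1$ define the nondegenerate form
\[
Q(f,f')=\sum_{i=1}^nf_{\{i\}}f'_{\{i\}}-\frac{f_\emptyset f'_\emptyset}{\gamma}.
\]
Give $Z\oplus\R$ the nondegenerate form $[(u,t),(u',t')]=(u,u')-\frac12tt'$, and define a symmetric bilinear map $\beta:P_1\times P_1\to Z\oplus\R$ by
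\[
\beta(f,f')=\big(z(ff'),\,Q(f,f')\big).
\]

\begin{claim}\label{cl:flat}
The expression $[\beta(f_1,f_2),\beta(f_3,f_4)]$ is symmetric in all four arguments, and $f\mapsto\beta(1,f)$ is a bijection from $P_1$ to $Z\oplus\R$.
\end{claim}
\begin{poc}
By~\eqref{eq:Z}, it suffices to show that
\[
D(f_1f_2,f_3f_4)+\tfrac12Q(f_1,f_2)Q(f_3,f_4)
\]
is symmetric. We check this on the basis $1,x_1,\ldots,x_n$. If three arguments coincide, there is only one way to pair them. For $1,1,x_i,x_i$ both pairings give $-1/(2\gamma)$. For $x_i,x_i,x_j,x_j$ with $i\ne j$ both give $1/2$. If three or four distinct basis elements occur, every pairing gives $0$.

If $\beta(1,f)=0$, then $f\in U$ and $f_\emptyset=0$. The latter gives $D(f,f)\le0$, so $f=0$. Both spaces have dimension $n+1$.
\end{poc}

Define a new product on $P_1$ by $\beta(1,f\circ f')=\beta(f,f')$. It is commutative with unit $1$. The form $\psi(f,f')=[\beta(1,f),\beta(1,f')]$ is nondegenerate, and Claim~\ref{cl:flat} gives
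\[
\psi((f_1\circ f_2)\circ f_3,f_4)=[\beta(f_1\circ f_2,f_3),\beta(1,f_4)]=[\beta(f_1\circ f_2,1),\beta(f_3,f_4)]=[\beta(f_1,f_2),\beta(f_3,f_4)] .
\]
The right side is symmetric, so the product is associative. Call this algebra $\C A$. From now on juxtaposition of its elements denotes $\circ$. We write $e_i$ for $x_i$ viewed in $\C A$, and put $e_I=\prod_{i\in I}e_i$ and $\sigma=\sum_ie_i$.

Let $\eta\in\C A$ be given by $\beta(1,\eta)=(0,1)$. Directly from the definitions,
\begin{equation}\label{eq:eta}
e_i^2=e_i+\eta,\qquad Q(f,f')=-2\psi(\eta f,f'),\qquad Q(1,\eta)=1 .
\end{equation}
Thus $\eta$ is invertible, since $Q$ is nondegenerate, and multiplication by any element is self-adjoint for $Q$. Moreover, the restriction of $z$ to $\C A$ has kernel $\R\eta$, and $z(e_I)=z(x_I)$ for $|I|\le2$.

\begin{claim}\label{cl:point}
If $A\in\F$ and $\xi=\sum_{i\in A}e_i$, then $p(\xi)=(|A|-ab/\gamma)\,\eta$.
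\end{claim}
\begin{poc}
By~\eqref{eq:eta}, $p(\xi)=\sum_{I\subseteq A,|I|\le2}c_{|I|}e_I+|A|\eta$. Since $z(f^A)=0$, this is a multiple of $\eta$. The multiplier equals $Q(1,p(\xi))=Q(\xi,\xi)+ab\,Q(1,1)=|A|-ab/\gamma$.
\end{poc}

\begin{claim}\label{cl:ideal}
There are real numbers $h,\theta,\kappa$ such that $\R(\sigma-h)$ is an ideal of $\C A$,
\[
\eta=\theta+\kappa(\sigma-h),\qquad\text{and}\qquad h+(n-2)\theta=\gamma+1 .
\]
\end{claim}
\begin{poc}
The \emph{dual tensor} of a nondegenerate symmetric form is $\sum_jb_j\otimes b_j^*$, where $(b_j)$ and $(b_j^*)$ are dual bases. The dual tensor of $Q$ is
\[
\Omega=\sum_{i=1}^ne_i\otimes e_i-\gamma\,(1\otimes1),
\]
and self-adjointness means that $(f\otimes1)\Omega=(1\otimes f)\Omega$ for all $f\in\C A$. By~\eqref{eq:eta}, the dual tensor of $\psi$ is $-2(\eta\otimes1)\Omega$. Its image under $z\otimes z$ is the dual tensor of $(\cdot,\cdot)$ on $Z$.

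We can compute the last tensor in a second way. Every $u\in Z$ satisfies $u_I=c_{|I|}D(x_I,u)=-c_{|I|}(z(x_I),u)$ and $u=\sum_Iu_Iz(x_I)$. So the dual tensor of $(\cdot,\cdot)$ is $-\sum_Ic_{|I|}z(x_I)\otimes z(x_I)$. Writing $\equiv$ for congruence modulo the subspace $\ker(z\otimes z)=\eta\otimes\C A+\C A\otimes\eta$, we obtain
\[
2(\eta\otimes1)\Omega\equiv\sum_{|I|\le2}c_{|I|}\,e_I\otimes e_I\equiv p\Big(\sum_{i}e_i\otimes e_i\Big)=p(\gamma)(1\otimes1)+\Omega^2-\Omega .
\]
Here the second congruence uses $e_i^2\otimes e_i^2\equiv e_i\otimes e_i$, and the equality uses $p'(\gamma)=-1$. Also
\[
\Omega^2=\Big(\big(\textstyle\sum_ie_i^2-\gamma\big)\otimes1\Big)\Omega=\big((\sigma+n\eta-\gamma)\otimes1\big)\Omega .
\]
Put $\zeta=\sigma+(n-2)\eta-\gamma-1$. Then the symmetric tensor $p(\gamma)(1\otimes1)+(\zeta\otimes1)\Omega$ is congruent to $0$. So for some $v\in\C A$,
\begin{equation}\label{eq:tensor}
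p(\gamma)(1\otimes1)+(\zeta\otimes1)\Omega=\eta\otimes v+v\otimes\eta .
\end{equation}

Let $J=\zeta\C A$. Applying $Q(\cdot,f)$ to the second factor in~\eqref{eq:tensor} shows that $\zeta f\in\spn\{1,\eta,v\}$ for all $f$. Hence $\dim J\le3<n+1$, and the ideal $J$ contains neither of the units $1$ and $\eta$. Take a linear functional $\varphi$ with $\varphi(J)=0$ and $\varphi(\eta)=1$, and apply it to the second factor in~\eqref{eq:tensor}. The term $(\zeta\otimes1)\Omega=(1\otimes\zeta)\Omega$ disappears, and we find $v\in\spn\{1,\eta\}$. Therefore $J\subseteq\spn\{1,\eta\}$.

Now $\zeta\ne0$, because $Q(1,\zeta)=n-2+(\gamma+1)/\gamma>0$. As $1\notin J$, the ideal $J$ is a line. From $\zeta\in\spn\{1,\eta\}$ we get $\spn\{1,\eta\}=\spn\{1,\sigma\}$. So $J=\R(\sigma-h)$ and $\eta=\theta+\kappa(\sigma-h)$ for some reals $h,\theta,\kappa$. Reducing $\zeta$ modulo $J$ gives the last equation.
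\end{poc}

Define an algebra homomorphism $\chi:\C A\to\R$ by $f(\sigma-h)=\chi(f)(\sigma-h)$. We have
\[
1=Q(\sigma-h,e_i)=\chi(e_i)\,Q(\sigma-h,1)=\chi(e_i)\,h/\gamma .
\]
So $h\ne0$ and $\chi(e_i)=\tau:=\gamma/h$ for every $i$. By~\eqref{eq:eta}, $\chi(\eta)=\tau^2-\tau$. We draw three consequences.

First, $2h$ is an integer. Indeed, applying $\chi$ to Claim~\ref{cl:point} shows that every set size $k$ in $\F$ satisfies
\[
p(\tau k)=(k-ab/\gamma)(\tau^2-\tau).
\]
The two roots of this quadratic equation in $k$ have sum $(2\gamma\tau+\tau^2)/\tau^2=2h+1$. By Theorem~\ref{thm:RW}, $\F$ is not uniform, so both roots are integers.

Second, $\theta<0$. Indeed, $f=e_1-e_2$ has $\chi(f)=0$, so $\eta f=\theta f$ and $2=Q(f,f)=-2\theta\,\psi(f,f)$. Since $Q(1,f)=0$, we have $\psi(f,f)=(z(f),z(f))\ge0$.

Third, $Q(1,\eta)=1$ gives $\kappa=(\gamma+\theta)/h$. Substituting this into $\tau^2-\tau=\chi(\eta)=\theta+\kappa(n\tau-h)$ and multiplying by $h^2/\gamma$ yields $h^2-h=(n-1)\gamma+n\theta$. Together with Claim~\ref{cl:ideal}, this gives
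\[
h^2=n\gamma+1+2\theta\qquad\text{and}\qquad(2h-n)^2=(n-2)^2+4\theta\,(n^2-2n+2).
\]

As $2h$ and $2\gamma$ are integers, the first equation shows that $8\theta$ is an integer. The second shows that $\theta>-1/4$. Hence $\theta=-1/8$, and the integer $T=2h-n$ satisf\[
2T^2=(n-3)^2-3 .
\]
Since $2$ is not a square modulo $3$, both $T$ and $n-3$ are divisible by $3$. Then $9$ divides $3$, a contradiction. This proves Proposition~\ref{prop:two}.\qed

\subsection{Proof of Theorem~\ref{thm:two}}
We show that if $s\ge1$, $n\ge s+1$ and $\{0,\ldots,s-3\}\subseteq L$, then every $L$-intersecting Sperner family satisfies
\begin{equation}\label{eq:weighted}
\sum_{A\in\F}\binom n{\min\{|A|,s\}}^{-1}\le1 .
\end{equation}
We use induction on $s$. We may assume $|\F|\ge2$, so that $\emptyset\notin\F$. For $s=1$, use Lemma~\ref{lem:span}. For $s=2$ and $0\notin L$, all members have size at least $2$, and Proposition~\ref{prop:two} applies.

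In all remaining cases $0\in L$, and the induction hypothesis applies to the links. Put $j_A=\min\{|A|,s\}$. Summing over the $n$ links gives $\sum_A|A|\binom{n-1}{j_A-1}^{-1}\le n$. This implies~\eqref{eq:weighted}, because $|A|\ge j_A$ and $j_A\binom n{j_A}=n\binom{n-1}{j_A-1}$.

For $s\ge2$ and $n\ge2s-1$ we have $\binom nj\le\binom ns$ for all $j\le s$, so~\eqref{eq:weighted} gives $|\F|\le\binom ns$. As noted in the introduction, Conjecture~\ref{conj:Sn} follows.\qed

\section{Families with bounded set-wise differences}\label{sec:diff}
In this section $s,r,n$ and $\F$ are as in Theorem~\ref{thm:diff}, and we assume that $|\F|\ge\binom ns$. The polynomials $\prod_{j=1}^r(|A|-x[A]-j)$, $A\in\F$, are linearly independent, so $|\F|\le\binom n{\le r}$. Since $\binom n{\le s-1}<\binom ns$, this forces $r\ge s$. Put
\[
\nu=n-s\ge99sr^2,\qquad N=\binom{n-1}s,\qquad M=\binom{n-1}{s-1}=\delta N,
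\]
where $\delta=s/\nu\le1/(99r^2)\le1/396$. By~\eqref{eq:ratio},
\begin{equation}\label{eq:dim}
\dim P_{s-1}=M+2\binom{n-1}{\le s-2}\le(1+3\delta)M .
\end{equation}

\subsection{A partial trace}
Let $X$ be a set of size $n-1$. For $j\in X$, let $U_j:\R^{\binom X{s-1}}\to\R^{\binom Xs}$ send the basis vector of $J$ to that of $J\cup\{j\}$ if $j\notin J$, and to $0$ otherwise. For a matrix $\Pi$ indexed by $\binom Xs$, define
\[
\C E(\Pi)=\frac1\nu\sum_{j\in X}U_j^{\mathsf T}\Pi\, U_j .
\]
This map preserves positive semidefiniteness. From $\sum_jU_j^{\mathsf T}U_j=\nu\,\mathrm{Id}$ and $\sum_jU_jU_j^{\mathsf T}=s\,\mathrm{Id}$ we get $\C E(\mathrm{Id})=\mathrm{Id}$ and $\tr\C E(\Pi)/M=\tr\Pi/N$. The next lemma says that the image of a nontrivial projection is not close to a projection.

\begin{lemma}\label{lem:contract}
If $\Pi$ is an orthogonal projection of rank $\tau N$ and $R=\C E(\Pi)$, then
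\[
\tr(R-R^2)\ge\tau(1-\tau)M/s .
\]
\end{lemma}
\begin{proof}
Fix disjoint $S,S'\subseteq X$ with $|S|=|S'|=a\le s-1$, and consider the matrix entries in the positions $(S\cup T,S'\cup T)$ with $T\subseteq X\setminus(S\cup S')$. These blocks partition the entries of the image. On each block, $\nu\C E$ acts as the inclusion matrix between the $(s-a)$-subsets and the $(s-a-1)$-subsets of a set of size $n-1-2a$.

By Proposition~\ref{prop:Johnson}, its squared norm is $(s-a)(\nu-a)$, which is at most $(s-1)(\nu-1)$ if $a\ge1$. If $a=0$, the bound $(s-1)(\nu-1)$ holds on vectors with sum zero. Applying this to the traceless matrix $\Pi-\tau\,\mathrm{Id}$ gives
\[
\tr(R^2)-\tau^2M=\|R-\tau\,\mathrm{Id}\|_F^2\le\frac{(s-1)(\nu-1)}{\nu^2}\,\tau(1-\tau)N\le\Big(1-\frac1s\Big)\tau(1-\tau)M .
\]
Since $\tr R=\tau M$, the lemma follows.
\end{proof}

\subsection{Every point is rare or almost universal}
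\begin{prop}\label{prop:degree}
For every $i\in[n]$, either at most $|\F|/(4r)$ members contain $i$, or at most $|\F|/(4r)$ members miss $i$.
\end{prop}
\begin{proof}
Let $X=[n]\setminus\{i\}$ and $\C S=\{A\in\F:|A|\le\ell_s\}$. Split $\C B=\F\setminus\C S$ into the subfamily $\C B_1$ of members containing $i$ and the subfamily $\C B_0$ of members missing $i$. The polynomials $q^A$ from~\eqref{eq:q} with $A\in\C S$ are linearly independent, lie in $P_{s-1}$ and vanish on $\C B$. In particular $|\C S|\le\dim P_{s-1}$. For a polynomial $f$, let $f^{(d)}$ be the vector $(f_I)_{I\in\binom Xd}$.

For $\epsilon\in\{0,1\}$, let $\Lambda_\epsilon$ be the space of vectors $\lambda\in\R^{\C B}$ supported on $\C B_\epsilon$ such that $\sum_A\lambda_Af(A)=0$ for all $f\in P_{s-1}$. For $\lambda\in\Lambda_0\oplus\Lambda_1$, put $\phi(\lambda)=\big(\sum_{A\supseteq I}\lambda_A\big)_{I\in\binom Xs}$. The sum $\sum_{A\supseteq I}\lambda_A$ vanishes if $|I|<s$. It also vanishes if $|I|=s$ and $i\in I$, since $x_i$ is constant on each $\C B_\epsilon$. Therefore
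\begin{equation}\label{eq:phi}
\sum_A\lambda_Af(A)=\langle\phi(\lambda),f^{(s)}\rangle\qquad(f\in P_s),
\end{equation}
and
\begin{equation}\label{eq:iso}
\sum_A\frac{\lambda_A\lambda'_A}{w_A}=\sum_{A,B}\lambda_A\lambda'_B\,p(|A\cap B|)=s!\,\langle\phi(\lambda),\phi(\lambda')\rangle .
\end{equation}
So $\phi$ is injective and $\phi(\Lambda_0)\perp\phi(\Lambda_1)$. Let $\Pi_\epsilon$ be the orthogonal projection onto $\phi(\Lambda_\epsilon)$, let $\tau_\epsilon N$ be its rank, and let $R_\epsilon=\C E(\Pi_\epsilon)$. Then $R_0+R_1\preceq\mathrm{Id}$ and $\tau_\epsilon N\ge|\C B_\epsilon|-\dim P_{s-1}$. Using $|\F|\ge N+M$ and~\eqref{eq:dim}, we get
\begin{equation}\label{eq:tau}
1\ge\tau_0+\tau_1\ge\frac{N+M-3(1+3\delta)M}{N}\ge1-3\delta .
\end{equation}

\begin{claim}\label{cl:lower}
For every $g\in P_{s-1}$ and $\epsilon\in\{0,1\}$,
\[
\langle R_\epsilon g^{(s-1)},g^{(s-1)}\rangle\le\frac{2r}{\nu}\,s!\sum_{A\in\C B_\epsilon}w_Ag(A)^2 .
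\]
\end{claim}
\begin{poc}
Let $f\in P_s$ and choose $\lambda\in\Lambda_\epsilon$ with $\phi(\lambda)=\Pi_\epsilon f^{(s)}$. By~\eqref{eq:phi}, \eqref{eq:iso} and the Cauchy--Schwarz inequality,
\[
\|\Pi_\epsilon f^{(s)}\|^2\le s!\sum_{A\in\C B_\epsilon}w_Af(A)^2 .
\]
Fix $C\in\F$. For $j\in X$, take $f=(x_j-x_j(C))g$, so that $f^{(s)}=U_jg^{(s-1)}$. Now sum over $j$ and use $\sum_{j}(x_j(A)-x_j(C))^2\le|A\triangle C|\le2r$.
\end{poc}

\begin{claim}\label{cl:small}
$|\C S|\le6\delta M$.
\end{claim}
\begin{poc}
We have $0\preceq R_0+R_1\preceq\mathrm{Id}$, and $\tr(R_0+R_1)\ge(1-3\delta)M$ by~\eqref{eq:tau}. So the kernel of $R_0+R_1$ has dimension at most $3\delta M$. By Claim~\ref{cl:lower}, the map $g\mapsto g^{(s-1)}$ sends $\spn\{q^A:A\in\C S\}$ into this kernel. By~\eqref{eq:dim}, the kernel of that map on $P_{s-1}$ also has dimension at most $3\delta M$.
\end{poc}

Put $\rho=4r/\nu<1/2$. Let $V_\epsilon$ be spanned by the eigenvectors of $R_\epsilon$ with eigenvalue greater than $\rho$, and let $d_\epsilon=\dim V_\epsilon$. We identify $V_\epsilon$ with a space of homogeneous polynomials of degree $s-1$ in the variables $x_j$, $j\in X$.

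\begin{claim}\label{cl:room}
$d_0+d_1\le(1+9\delta)M$.
\end{claim}
\begin{poc}
We show that $x_iV_1\oplus(1-x_i)V_0$ meets $\spn\{f^A:A\in\C B\}$ trivially. Suppose that $y=x_ig_1+(1-x_i)g_0$ is a nonzero element of the intersection, with $g_\epsilon\in V_\epsilon$. Then $y=\sum_{A\in\C B}y(A)f^A$, so by~\eqref{eq:f},
\[
y_I=c_{|I|}u_I,\qquad\text{where}\quad u_I=\sum_{A\in\C B,\,A\supseteq I}w_Ay(A).
\]
The polynomial $y=g_0+x_i(g_1-g_0)$ has terms of degrees $s-1$ and $s$ only, and $c_{s-1}\le0$. Hence
\[
s!\sum_{A\in\C B}w_Ay(A)^2=s!\sum_Iy_Iu_I\le\sum_{|I|=s}y_I^2=\|g_1-g_0\|^2\le2\|g_0\|^2+2\|g_1\|^2 .
\]
But $y=g_\epsilon$ on $\C B_\epsilon$, so by Claim~\ref{cl:lower} the left side is greater than $2\|g_0\|^2+2\|g_1\|^2$. This is a contradiction.

It follows that $d_0+d_1\le\dim P_s-|\C B|\le\dim P_{s-1}+|\C S|$. Now apply~\eqref{eq:dim} and Claim~\ref{cl:small}.
\end{poc}

An eigenvalue $t\in[0,1]$ of $R_\epsilon$ satisfies $t-t^2\le1-t$, and it satisfies $t-t^2\le2\rho-t$ if $t\le\rho$. Therefore
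\[
\sum_\epsilon\tr(R_\epsilon-R_\epsilon^2)\le(1-2\rho)(d_0+d_1)+4\rho M-(\tau_0+\tau_1)M\le(12\delta+2\rho)M\le\frac{20r}{\nu}M .
\]
By~\eqref{eq:tau} and Lemma~\ref{lem:contract},
\[
(1-3\delta)\min\{\tau_0,\tau_1\}\le2\tau_0\tau_1\le\tau_0(1-\tau_0)+\tau_1(1-\tau_1)\le\frac{20sr}\nu .
\]
For the $\epsilon$ attaining the minimum, the number of members of $\F$ with $x_i=\epsilon$ is thus at most
\[
\tau_\epsilon N+\dim P_{s-1}+|\C S|\le\Big(\frac{20r}{1-3\delta}+1+9\delta\Big)\frac{sN}\nu\le\frac{21sr}\nu N\le\frac{|\F|}{4r}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:diff}}
Let $Y$ be the set of points lying in more than half of the members, and put $D_A=A\triangle Y$. By Proposition~\ref{prop:degree}, each point lies in $D_A$ for at most $|\F|/(4r)$ members $A$. For $B\in\F$, averaging $|A\triangle B|\le2r$ over $A\in\F$ gives $(1-\frac1{4r})|D_B|\le2r$, so $|D_B|\le16r/7$. Consequently,
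\begin{equation}\label{eq:disjoint}
\text{for every $B\in\F$, at least $\tfrac37|\F|$ members $A$ satisfy $D_A\cap D_B=\emptyset$.}
\end{equation}
With $\omega(A)=\frac12(|Y|-\ell_1)-|Y\setminus A|$, we have
\begin{equation}\label{eq:shift}
|A\cap B|=\ell_1+\omega(A)+\omega(B)+|D_A\cap D_B| .
\end{equation}

Let $\C H=\{A\in\F:\omega(A)>0\}$ and $\C M=\F\setminus\C H$. By~\eqref{eq:shift}, $\C H$ is $(L\setminus\{\ell_1\})$-intersecting, so Lemma~\ref{lem:span} gives $|\C H|\le\binom{n-1}{\le s-1}\le2\delta\binom ns$. By~\eqref{eq:disjoint}, every $B\in\C M$ therefore has a partner $A\in\C M\setminus\{B\}$ with $D_A\cap D_B=\emptyset$. As $|A\cap B|\ge\ell_1$, this forces $\omega(B)=0$. So $|D_B\cap Y|$ has the same value for all $B\in\C M$, and $\omega$ is a positive integer on $\C H$.

The family $\C D=\{D_A:A\in\C M\}$ is $L'$-intersecting for $L'=\{\ell-\ell_1:\ell\in L\}$. It is also Sperner: if $D_A\subseteq D_B$, then $D_A\cap Y=D_B\cap Y$, and hence $A\subseteq B$.

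\begin{claim}
$L'=\{0,1,\ldots,s-1\}$.
\end{claim}
\begin{poc}
Otherwise we apply Lemma~\ref{lem:gap} to $\C D$. Since $\delta\le1/(99s^2)$, we obtain
\[
|\F|=|\C D|+|\C H|\le\Big(\frac{s+1/2}{s+1}+2\delta\Big)\binom ns<\binom ns,
\]
contrary to our assumption.
\end{poc}

By~\eqref{eq:shift}, we now have $|D_A\cap D_B|\le s-1$ for all distinct $A,B\in\F$. Moreover, neither $\ell_1$ nor $\ell_2=\ell_1+1$ occurs as an intersection size in $\C H$, so $|\C H|\le\binom{n-1}{\le s-2}\le2\delta M$.

\begin{claim}
$Y=\emptyset$ or $Y=[n]$.
\end{claim}
\begin{poc}
Suppose that $j\in Y$ and $j'\notin Y$. Replace each $D\in\C D$ with $|D|\ge s$ by an $s$-subset containing as many points of $Y$ as possible. All the chosen $s$-sets have the same number of points in $Y$. So for each $(s-1)$-set $J$ avoiding $j$ and $j'$, at most one of $J\cup\{j\}$ and $J\cup\{j'\}$ is chosen. The number $\Delta$ of unchosen $s$-sets is thus at least $\binom{n-2}{s-1}\ge M/2$.

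By Lemma~\ref{lem:trunc} and Theorem~\ref{thm:LYM}, at most $\Delta\binom n{s-1}/\binom ns\le\Delta/2$ members of $\C D$ have size less than $s$. Hence
\[
|\F|\le\binom ns-\frac\Delta2+2\delta M<\binom ns,
\]
again a contradiction.
\end{poc}

Thus $\{D_A:A\in\F\}$ is either $\F$ or the family of complements of its members. In both cases it is a Sperner family whose pairwise intersections have size less than $s$, and it has at least $\binom ns$ members. By Lemma~\ref{lem:trunc} it equals $\binom{[n]}s$. So $\F=\binom{[n]}s$ or $\F=\binom{[n]}{n-s}$, which completes the proof.\qed

\begin{thebibliography}{99}
\bibitem{ABS} N.~Alon, L.~Babai and H.~Suzuki. Multilinear polynomials and Frankl--Ray-Chaudhuri--Wilson type intersection theorems. \emph{J. Combin. Theory Ser. A}, 58:165--180, 1991.
\bibitem{BCN} A.~E. Brouwer, A.~M. Cohen and A.~Neumaier. \emph{Distance-Regular Graphs}. Springer, 1989.
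\bibitem{DEF} M.~Deza, P.~Erd\H{o}s and P.~Frankl. Intersection properties of systems of finite sets. \emph{Proc. London Math. Soc. (3)}, 36:369--384, 1978.
\bibitem{FW} P.~Frankl and R.~M. Wilson. Intersection theorems with geometric consequences. \emph{Combinatorica}, 1:357--368, 1981.
\bibitem{GLX} J.~Gao, H.~Liu and Z.~Xu. Stability through non-shadows. arXiv:2212.07821, 2022.
\bibitem{GWXZ} G.~Ge, H.~Wang, Z.~Xu and Y.~Zhang. Largest Sperner families with bounded VC-dimension. arXiv:2611.06860, 2026.
\bibitem{GXZ} G.~Ge, Z.~Xu and X.~Zhao. Largest Sperner families with restricted differences. arXiv:2607.22298, 2026.
\bibitem{LYFW} J.~Liu, G.~Yu, L.~Feng and Y.~Wu. Snevily's conjecture about $\mathcal L$-intersecting families on set systems and its analogue on vector spaces. arXiv:2403.04139, 2024.
\bibitem{Lubell} D.~Lubell. A short proof of Sperner's lemma. \emph{J. Combin. Theory}, 1:299, 1966.
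\bibitem{Moore} J.~D. Moore. Submanifolds of constant positive curvature I. \emph{Duke Math. J.}, 44:449--484, 1977.
\bibitem{RW} D.~K. Ray-Chaudhuri and R.~M. Wilson. On $t$-designs. \emph{Osaka J. Math.}, 12:737--744, 1975.
\bibitem{Ryser} H.~J. Ryser. An extension of a theorem of de Bruijn and Erd\H{o}s on combinatorial designs. \emph{J. Algebra}, 10:246--261, 1968.
\bibitem{Sn94} H.~S. Snevily. On generalizations of the de Bruijn--Erd\H{o}s theorem. \emph{J. Combin. Theory Ser. A}, 68:232--238, 1994.
\bibitem{Sn95} H.~S. Snevily. A generalization of the Ray-Chaudhuri--Wilson theorem. \emph{J. Combin. Des.}, 3:349--352, 1995.
\bibitem{Sn03} H.~S. Snevily. A sharp bound for the number of sets that pairwise intersect at $k$ positive values. \emph{Combinatorica}, 23:527--533, 2003.
\end{thebibliography}

\end{document}
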